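# A short proof of Campos's theorem on the number of sets with small doubling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campos proved that at most $2^{o(s)}\binom{Ks/2}{s}$ sets $J\subset[n]$ of size $s$ satisfy $|J+J|\le Ks$, provided $2\le K=o(s/\log^3 n)$. We prove this with one greedy selection and one double count. The proof uses no container lemma, no supersaturation theorem and no iterated shrinking of containers. We also give a short, self-contained proof of the explicit version for arbitrary abelian groups. Both proofs work for $K=o(s/\log^2 n)$. One further lemma extends the result for the integers to $K=o(s/\log n)$.

## 1. Introduction

Throughout, $G$ is an abelian group, $Y\subset G$ has $n\ge3$ elements, $s$ is a positive integer, $K\ge2$ is real, and $m=Ks$. We study
$$N=\#\{J\subset Y:\ |J|=s,\ |J+J|\le m\}.$$
Let $\beta(t)$ be the largest order of a subgroup of $G$ with at most $t$ elements. Put $\lambda=\min\{K/(K-2),\log s\}$, with $\lambda=\log s$ if $K=2$. Logarithms are natural, and $\binom xs=x(x-1)\cdots(x-s+1)/s!$ for real $x\ge s$.

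### Previous results

For $Y=[n]\subset\mathbb Z$, Alon, Balogh, Morris and Samotij [1] conjectured that
$$N\le 2^{o(s)}\binom{m/2}{s}\tag{1}$$
whenever $s\gg\log n$ and $K=o(s)$. Subsets of an arithmetic progression show that this would be sharp. Green and Morris [7] proved it for fixed $K$.

The main theorem of Campos [3, Theorem 1.2] is that (1) holds for $K=o(s/\log^3n)$. He extended this to all abelian groups [3, Theorem 1.4]. The explicit form of his result is the following.

**Theorem (Campos [3, Theorem 4.1]).** *If $\theta:=(K/s)^{1/6}\sqrt{\log n}<2^{-6}$, then*
$$N\le \exp(2^9\lambda\theta s)\binom{(m+\beta)/2}{s},\qquad\text{where }\beta=\beta\big((1+2^6\theta)m\big).\tag{2}$$

Liu, Mattos and Szabó [11] extended the asymptotic statements to $K=o(s/\log^2n)$. A construction of Morris, given in [3], shows that (1) fails when $s/\log n\ll K\le\min\{s,n^{1/2-c}\}$, for any fixed $c>0$. For $Y=[n]$, Campos, Dahia and Marciano [4] determined $N$ up to a factor $2^{o(s)}$ when $m\le \min\{s^{1+\alpha},n/4\}$, where $\alpha>0$ is a small constant. Their proof uses Campos's container theorem.

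The existing approaches to Campos's theorem place $J$ in a *container* and shrink that container repeatedly. They obtain the factor $1/2$ from a supersaturation theorem of Pollard type.

- Campos [3] iterates a variant of the asymmetric hypergraph container lemma of Morris, Samotij and Saxton [12].
- Liu, Mattos and Szabó [11] first run a graph container algorithm, and then iterate a hypergraph container algorithm.
- Nenadov and Verlinde [13], in work on typical structure in $\mathbb Z$, avoid the general hypergraph lemma. They prove a container lemma for "sum-robust" pairs by a two-phase algorithm and build their containers in three stages, again using Pollard-type theorems.

### What is new

Put $\rho=K(\log n)^2/s$.

**Theorem 1.** *If $G=\mathbb Z$ and $\varepsilon:=\rho^{1/3}<1/2$, then*
$$N\le e^{3\varepsilon s}\binom{(1+4\varepsilon)m/2}{s}.$$

**Theorem 2.** *If $G$ is any abelian group and $\varepsilon:=\rho^{1/6}\le1/4$, then*
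$$N\le e^{16\varepsilon s}\binom{(1+8\varepsilon)(m+\beta)/2}{s},\qquad\text{where }\beta=\beta\big((1+3\varepsilon)m\big).$$

Theorem 1 implies (1) for $K=o(s/\log^2n)$. Theorem 2 implies the corresponding statement for all abelian groups, as well as (2) with $2^5$ in place of $2^9$. The main contribution of this note is the two proofs, neither of which uses an outside result.

The proof of Theorem 1 (Section 2) rests on the following observation. Adding the middle part of $J$ to its $k$ smallest elements, and to its $k$ largest elements, gives two disjoint subsets of $J+J$. One of them has at most $m/2$ elements. The factor $1/2$ is therefore present from the start, and neither supersaturation nor repeated shrinking is needed.

A general group has no order, so the proof of Theorem 2 (Section 3) does use iteration and a Pollard-type inequality. The container lemmas are replaced by a three-line loop around the same greedy step, and the inequality is proved by a short induction.

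Finally, the proof of Theorem 1 is explicit enough to show where a logarithm is lost, and Section 4 recovers it.

**Theorem 3.** *If $G=\mathbb Z$ and $K=o(s/\log n)$, then (1) holds.*

By Morris's construction, the scale $s/\log n$ cannot be improved in general. According to [13], Alon and Pham [2] have announced progress beyond [11], so Theorem 3 may overlap with their work. We do not treat Campos's separate theorem on typical structure.

**Sources of ideas.** Describing a container by a few greedily chosen elements goes back to Kleitman and Winston [10] and Sapozhenko [15]. Our greedy step is a simple form of the first container lemma of [11], which is used there to get containers of size about $m$. A similar selection occurs in [13]. The observation about extreme elements thickens the textbook proof that $|J+J|\ge2|J|-1$ in $\mathbb Z$. Further credits are given where they apply.

## 2. The integers

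Let $0<\delta\le1/2$. For finite sets $T,S\subset G$ with $T$ nonempty, define
$$W(T,S)=\{y\in Y:\ |(y+T)\setminus S|\le\delta|T|\}.$$
The number of pairs $(y,x)\in W(T,S)\times T$ with $y+x\in S$ is at least $(1-\delta)|T|\,|W(T,S)|$ and at most $|T|\,|S|$. Hence
$$|W(T,S)|\le \frac{|S|}{1-\delta}\le(1+2\delta)|S|.\tag{3}$$

**Proof of Theorem 1.** Take $\delta=\varepsilon$, $q=\sqrt{m/\varepsilon}$ and $k=\lceil q/2\rceil$. Then $q\ge2$ and $q\log n=\varepsilon s$, so
$$q\le 2k\le 2q\le2\varepsilon s<s.$$

Let $J$ be a set counted by $N$. Let $L$ consist of its $k$ smallest elements, $R$ of its $k$ largest, and $M\neq\emptyset$ of the rest. For $\ell\in L$, $r\in R$ and $x,y\in M$ we have $\ell<y$ and $x<r$, so $\ell+x<r+y$. Thus $L+M$ and $R+M$ are disjoint subsets of $J+J$. We may therefore write $\{L,R\}=\{T,T'\}$ with
$$|T+M|\le m/2.$$

Start with $F=\emptyset$. While some $y\in M$ lies outside $W(T,T+F)$, add one such $y$ to $F$. Each step enlarges $T+F\subset T+M$ by more than $\varepsilon k$ elements. So the process stops with
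$$1\le|F|\le \frac{m}{2\varepsilon k},\qquad M\subset W(T,T+F),\qquad |W(T,T+F)|\le(1+2\varepsilon)\frac m2,\tag{4}$$
where the last bound is (3).

Hence $J$ is contained in $T\cup T'\cup W(T,T+F)$. This set has at most $(1+4\varepsilon)m/2$ elements, because $2k\le2\varepsilon s\le\varepsilon m$, and it is determined by the triple $(T,T',F)$. Since $1\le|F|\le m/(\varepsilon q)=q$, there are at most $n^{2k+q}\le n^{3q}=e^{3\varepsilon s}$ such triples. ∎

To pass from Theorem 1 to (1), we only need to compare binomial coefficients.

**Lemma 4.** *If $s\ge3$, $a\ge m/2$ and $\gamma>0$, then*
$$\binom{(1+\gamma)a}{s}\le\exp\big(2s\min\{\sqrt\gamma,\lambda\gamma\}\big)\binom as .$$

**Proof.** The ratio of the two binomial coefficients is $\prod_{i=0}^{s-1}(1+x_i)$, where $x_i=\gamma a/(a-i)$. Since $a\ge s$, we have $x_i\le\gamma s/(s-i)$. This gives
$$\sum_i\sqrt{x_i}\le2s\sqrt\gamma,\qquad \sum_i x_i\le\gamma s(1+\log s)\le2\gamma s\log s.$$
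If $K>2$, then $a\ge Ks/2$ also gives $x_i\le\gamma K/(K-2)$. Now use $\log(1+x)\le\min\{\sqrt x,x\}$. ∎

If $K=o(s/\log^2n)$, then $\varepsilon\to0$ and $s\to\infty$. Theorem 1 and Lemma 4 give
$$N\le \exp\big((3\varepsilon+4\sqrt\varepsilon)s\big)\binom{m/2}{s}=2^{o(s)}\binom{m/2}{s}.$$
This completes the proof of Campos's main theorem, in the larger range of [11].

## 3. Arbitrary abelian groups

For finite sets $A,B,S\subset G$, let $e_S(A,B)$ be the number of pairs $(x,y)\in A\times B$ with $x+y\notin S$. If $|S|\le m$, then considering each $y\in B$ separately gives
$$e_S(A,B)\ge|B|\,(|A|-m).\tag{5}$$

The next lemma and its union–intersection proof are a streamlined form of arguments of Pollard [14], Green and Ruzsa [8], and Hamidoune and Serra [9].

**Lemma 5.** *Let $t>0$ be real and let $b\ge\beta(m+t)$. Suppose that $|S|\le m$, that $|A|,|B|\ge t$, and that $|A|+|B|\ge m+b+2t$. Then $e_S(A,B)\ge t^2$.*

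**Proof.** We use induction on $|B|$, for all $A,S,t$ at once. If $|A|\ge m+t$, then (5) suffices. So assume $|A|<m+t$, which forces $|B|>b$.

The subgroup $\{g:A+g=A\}$ has at most $|A|<m+t$ elements, and hence at most $b$. So $B$ does not lie in one of its cosets. This means that there are $y,y'\in B$ and $x\in A$ with $x+y'-y\notin A$. Translate both $B$ and $S$ by $x-y$, which does not change $e_S(A,B)$. Now $d=|A\cap B|$ satisfies $0<d<|B|$. Since addition is commutative,
$$e_S(A,B)=e_S(A\cup B,\,A\cap B)+e_S(A\setminus B,\,B\setminus A).$$

If $d\ge t$, the first term is at least $t^2$ by induction. If $d<t$, then by (5) the first term is at least $d(|A|+|B|-d-m)\ge d(2t-d)$. The second is at least $(t-d)^2$, by induction with $t-d$ in place of $t$. These two bounds sum to $t^2$. ∎

**Proof of Theorem 2.** Take $\delta=\varepsilon^2$ in the definition of $W$, and put $k=\lceil\sqrt m\,\rceil$ and $q=\sqrt m/\delta$. Then $q\log n=\varepsilon s$. The hypothesis implies $m\ge4$, so $k+1\le2\sqrt m\le q$.

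Let $J$ be a set counted by $N$. We maintain sets $S\subset J+J$ and $B\supset J$, starting from $S=\emptyset$ and $B=Y$. Call $x\in B$ *heavy* if $|(x+B)\setminus S|>3\delta m$, for the current $S$ and $B$. While $J$ has at least $k$ heavy elements, perform the following round.

1. Choose a set $T$ of $k$ heavy elements of $J$.
2. While some $y\in J$ lies outside $W(T,S)$, select one such $y$ and replace $S$ by $S\cup(y+T)$.
3. Replace $B$ by $B\cap W(T,S)$.

Both inclusions $S\subset J+J$ and $B\supset J$ are preserved. At the end, let $A$ be the set of non-heavy elements of $B$, and let $H$ be the set of heavy elements of $J$. Then $J\subset A\cup H$ and $|H|<k$.

*The process is short.* Each selection in step 2 enlarges $S$ by more than $\delta k$ elements. So there are at most $m/(\delta k)\le q$ selections over all rounds.

Suppose a round turns $(S,B)$ into $(S',B')$. By (3), $|B'|\le2|S'|\le2m$. By the choice of $T$, more than $3\delta mk$ pairs $(x,y)\in T\times B$ have $x+y\notin S$. Among these pairs:

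- at most $k|B\setminus B'|$ have $y\notin B'$;
- at most $k|S'\setminus S|$ have $x+y\in S'$;
- at most $\delta k|B'|\le2\delta mk$ have $y\in B'$ and $x+y\notin S'$, because $B'\subset W(T,S')$.

Hence $|B\setminus B'|+|S'\setminus S|>\delta m$. In other words, every round decreases $|B|-|S|$ by more than $\delta m$. After any round this quantity lies in $[-m,m]$, so there are at most $1+2/\delta\le3/\delta$ rounds.

*There are few sets $A\cup H$.* For each round, write down the elements of $T$, then the selected elements $y$, then a separator. At the end, write down $H$. The resulting word determines $S$ and $B$ after every round, so it determines $A\cup H$. Its length is at most $3(k+1)/\delta+q+k\le8q$. Padding with blanks, we see that there are at most
$$(n+2)^{8q}\le n^{16q}=e^{16\varepsilon s}$$
such words.

*The set $A\cup H$ is small.* Since $A\subset B$ has no heavy element, $e_S(A,A)\le3\delta m|A|$. Comparing with (5) gives $|A|\le m+3\delta m\le2m$. Therefore
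$$e_S(A,A)\le6\delta m^2<(3\varepsilon m)^2.$$
Lemma 5, applied to the pair $(A,A)$ with $t=3\varepsilon m$, now forces $|A|<(m+\beta)/2+3\varepsilon m$. Also $|H|<k\le q\le\varepsilon m$. Thus $|A\cup H|\le(1+8\varepsilon)(m+\beta)/2$, and the theorem follows. ∎

**Deduction of Campos's statements for abelian groups.** Theorem 2 and Lemma 4 give
$$N\le\exp\Big(16\varepsilon s+2s\min\{\sqrt{8\varepsilon},\,8\lambda\varepsilon\}\Big)\binom{(m+\beta)/2}{s},\qquad\beta=\beta\big((1+3\varepsilon)m\big).$$
If $K=o(s/\log^2n)$, then the exponent is $o(s)$ and $\beta=\beta((1+o(1))m)$. This proves [3, Theorem 1.4] in the larger range.

Under the hypothesis of (2), we have $\varepsilon=\theta(\log n)^{-1/6}\le\theta<2^{-6}$ and $\lambda\ge1$. The exponent is then at most $32\lambda\theta s$, and $\beta\le\beta((1+2^6\theta)m)$. This proves (2).

## 4. The range $K=o(s/\log n)$

This section is not needed for Campos's theorems. In Section 2 we paid $n^{2k}$ for the choice of $L\cup R$, ignoring the fact that this set itself has a small sumset. A crude count of such sets lets us take $k$ proportional to $s$. We use one classical result.

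**Freiman's lemma** [5, Lemma 1.14]. *If a finite subset $X$ of a real vector space has affine dimension $r$, then $|X+X|\ge(r+1)|X|-\binom{r+1}2$.*

Since $r<|X|$, it follows that $|X+X|\ge(r+1)|X|/2$.

As in Green [6], we describe a set by linear equations that it satisfies. The gain comes from observing that each set has many such descriptions.

**Lemma 6.** *Let $G=\mathbb Z$ and let $h$ be a positive integer. At most $n^{4m/h}(60m)^h/h!$ sets $U\subset Y$ satisfy $|U|=h$ and $|U+U|\le m$.*

**Proof.** We count the vectors $a\in Y^h$ that list the elements of such a set in some order. Put $D=\lfloor4m/h\rfloor$. We may assume $D<h$, since otherwise the trivial bound $n^h$ suffices.

An *equation* is a quadruple $(i,j,u,v)\in[h]^4$. Its *vector* is $e_i+e_j-e_u-e_v$, where $e_1,\dots,e_h$ is the standard basis of $\mathbb R^h$. We say that $a$ *satisfies* the equation if $a_i+a_j=a_u+a_v$.

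Fix $a$, and let $V\subset a^\perp$ be a subspace of codimension $d>D$ in $\mathbb R^h$. We claim that $a$ satisfies at least $d^2h^2/(8m)$ equations whose vectors lie outside $V$.

Let $X=\{\bar e_1,\dots,\bar e_h\}$ be the image of the standard basis in $\mathbb R^h/V$. The linear map $\varphi(x+V)=\langle a,x\rangle$ is well defined and sends $\bar e_i$ to $a_i$, so $|X|=h$. Since $X$ spans $\mathbb R^h/V$, its affine dimension is at least $d-1$. By Freiman's lemma,
$$Z:=|X+X|\ge dh/2>2m.$$
The map $\varphi$ takes at most $m$ values on $X+X$. By Cauchy–Schwarz, the number of ordered pairs of distinct elements of $X+X$ on which $\varphi$ agrees is at least
$$\frac{Z^2}{m}-Z\ge\frac{Z^2}{2m}\ge\frac{d^2h^2}{8m}.$$
Writing each such pair as $(\bar e_i+\bar e_j,\ \bar e_u+\bar e_v)$ proves the claim.

Now choose equations one at a time, applying the claim to the span of the vectors already chosen. This shows that $a$ satisfies at least $\prod_{d=D+1}^h d^2h^2/(8m)$ sequences of $h-D$ equations with linearly independent vectors. In total there are at most $h^{4(h-D)}$ such sequences. Each has at most $n^D$ solutions in $Y^h$, because some $D$ coordinates determine the rest. So the number of vectors $a$ is at most
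$$n^D\prod_{d=D+1}^h\frac{8mh^2}{d^2}\le n^D(8m)^h\Big(\frac{h^h}{h!}\Big)^2\le n^{4m/h}(8e^2m)^h.$$
Since $8e^2<60$, dividing by $h!$ finishes the proof. ∎

**Proof of Theorem 3.** Fix $0<\varepsilon<1/4$, and put $\delta=\varepsilon$, $k=\lceil\varepsilon s\rceil$, $h=2k$ and $w=(1+2\varepsilon)m/2$. The hypothesis forces $s\to\infty$, so we may assume $h<s$. Construct $L,R,M,T,F$ as in Section 2, with this value of $k$. Then (4) holds as before.

To specify $J$, first choose $L\cup R$ using Lemma 6. This determines $L$ and $R$. Then choose $T\in\{L,R\}$, then $F$, and finally $M\subset W(T,T+F)$. This gives
$$N\le 2\,n^{4m/h+m/(2\varepsilon k)}\cdot\frac{(60m)^h}{h!}\binom{w}{s-h}.$$
The exponent of $n$ is at most $K/\varepsilon^2$, so this power of $n$ is $e^{o(s)}$. Since $w-s\ge\varepsilon m$ and $h\ge2\varepsilon s$, we have
$$\binom w{s-h}\le\Big(\frac{s}{\varepsilon m}\Big)^h\binom ws,\qquad h!\ge\Big(\frac{2\varepsilon s}{e}\Big)^h.$$
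Using these bounds and then Lemma 4, we obtain
$$N\le e^{o(s)}\Big(\frac{30e}{\varepsilon^2}\Big)^h\binom ws\le\exp\Big(\big(4\varepsilon\log(10/\varepsilon)+2\sqrt{2\varepsilon}+o(1)\big)s\Big)\binom{m/2}{s}.$$
As $\varepsilon$ can be arbitrarily small, (1) follows. ∎

## References

1. N. Alon, J. Balogh, R. Morris and W. Samotij, A refinement of the Cameron–Erdős conjecture, *Proc. London Math. Soc.* 108 (2014), 44–72.
2. N. Alon and H. T. Pham, Random Cayley graphs and random sumsets, arXiv:2509.02561.
3. M. Campos, On the number of sets with a given doubling constant, *Israel J. Math.* 236 (2020), 711–726; arXiv:1811.05793.
4. M. Campos, G. Dahia and J. P. Marciano, Counting sets with given doubling via dimension, arXiv:2609.05384.
5. G. A. Freiman, *Foundations of a Structural Theory of Set Addition*, American Mathematical Society, 1973.
6. B. Green, Counting sets with small sumset, and the clique number of random Cayley graphs, *Combinatorica* 25 (2005), 307–326.
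7. B. Green and R. Morris, Counting sets with small sumset and applications, *Combinatorica* 36 (2016), 129–159.
8. B. Green and I. Z. Ruzsa, Sum-free sets in abelian groups, *Israel J. Math.* 147 (2005), 157–188.
9. Y. O. Hamidoune and O. Serra, A note on Pollard's theorem, arXiv:0804.2593.
10. D. J. Kleitman and K. J. Winston, On the number of graphs without 4-cycles, *Discrete Math.* 41 (1982), 167–172.
11. D. Liu, L. Mattos and T. Szabó, On the number of sets with small sumset, arXiv:2407.04492.
12. R. Morris, W. Samotij and D. Saxton, An asymmetric container lemma and the structure of graphs with no induced 4-cycle, *J. Eur. Math. Soc.* 26 (2024).
13. R. Nenadov and L. Verlinde, The typical structure of sets with large sumset, arXiv:2605.29680.
14. J. M. Pollard, A generalisation of the theorem of Cauchy and Davenport, *J. London Math. Soc.* 8 (1974), 460–462.
15. A. A. Sapozhenko, On the number of independent sets in extenders, *Diskret. Mat.* 13 (2001).
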